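\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Defn}[Theo]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\mt}{mt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calg}{\mathcal{G}}
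\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Tb}{\overline{T}}

\begin{document}

\title[Cyclotomic exchange relations]{Cyclotomic exchange relations for group actions on cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paquette and Schiffler associated a cluster algebra of orbits to a free action of a finite group on a Jacobi-finite quiver with potential, and found its exchange relations when the quiver comes from a surface. We determine the exchange relations for an arbitrary quiver, and we show that every exchange polynomial is a monomial times a product of cyclotomic polynomials in one Laurent monomial. With principal coefficients, this needs no further assumption on the potential or on the action, and we also obtain the Laurent phenomenon and the linear independence of cluster monomials. Finally, we prove that a covering with dense push-down functor preserves the Euler characteristics of quiver Grassmannians, which answers a question of the same authors.
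\end{abstract}

\maketitle

\section{Introduction}

The cluster algebra of a quiver $Q$, defined by Fomin and Zelevinsky \cite{FZ}, is generated by variables that are computed from one another by binomial exchange relations. If $W$ is a Jacobi-finite potential on $Q$ \cite{DWZ}, there is a cluster category $\C=\C(Q,W)$ \cite{Amiot} with a cluster character \cite{Palu}. When $W$ is non-degenerate, the character turns the mutation of cluster-tilting objects into these exchange relations.

Let a finite group $G$ act on $(Q,W)$. A $G$-stable cluster-tilting object can be mutated at a whole orbit of summands. Taking the characters of the objects obtained in this way, and identifying the initial variables in each orbit, gives the cluster algebra of orbits $\cala_G$. Paquette and Schiffler \cite{PS} introduced it when $G$ acts freely on the vertices, $W$ is non-degenerate and $\C$ is $G$-mutation connected, which means that these objects can also be reached by ordinary mutations. Their main theorem \cite[Theorem 7.6]{PS} gives the exchange relations of $\cala_G$ when $Q$ comes from a triangulated surface, other than a once-punctured closed surface with a single orbit of arcs. They leave open how to mutate in $\cala_G$ for other quivers.

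In this paper, we solve this problem. Let $T$ be a $G$-stable cluster-tilting object and $K$ an orbit of its summands. Let $E$ be the quotient of $\End T$ by the idempotents outside $K$, and $I$ an indecomposable injective $E$-module. We show in Theorem \ref{thm main} that the exchange relation at $K$ is
\[
y_K\,y_K^*=\mathbf{m}\cdot Z(\hat y),\qquad Z(u)=\sum_{d\ge 0}\chi(\Gr_d(I))\,u^d ,
\]
where $\mathbf{m}$ is an explicit monomial and $\hat y$ an explicit Laurent monomial in the other variables of the cluster. We also prove the Laurent phenomenon and the linear independence of the cluster monomials. With trivial coefficients, these results cover every quiver in the setting of \cite{PS} described above, as well as the excluded surfaces. With principal coefficients, they hold for every Jacobi-finite $(Q,W)$ and every $G$: the action may have stabilizers, $Q$ may have loops and $2$-cycles, $W$ may be degenerate, and $\C$ need not be $G$-mutation connected.

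For surfaces, \cite{PS} contains a short list of exchange polynomials. Other quivers give other polynomials, but they are strongly constrained. Our second result, Theorem \ref{thm cyclo}, is that \emph{$Z$ is always a product of cyclotomic polynomials}. To prove it, we use a theorem of A'Campo \cite{AC} to read the coefficients of $Z$ as traces of monodromy. The integrality theorem of Davison and Meinhardt \cite{DM} then yields congruences which force the roots of $Z$ to be roots of unity.

One point remains open. With trivial coefficients and none of the hypotheses of \cite{PS}, a generator of $\cala_G$ would vanish if $\hat y=1$ and $Z(1)=0$. This is the only possible obstruction to Theorem \ref{thm main}, see Proposition \ref{prop nonzero}. We know no example with $Z(1)=0$, but we have not ruled one out.

For a free action, there is a precovering $F\colon\C\to\C_G$ to the cluster category of the orbit quiver. It is asked in \cite[Remark 7.9]{PS} whether $F$ preserves the Euler characteristics of quiver Grassmannians when it is dense. Theorem \ref{thm dense} shows that it does, and that for abelian $G$ this property characterizes density. For free and free abelian covering groups, the corresponding equality was proved by Haupt \cite{Haupt} using torus actions.

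Several related cases were known. When an orbit mutation is a product of commuting mutations, one has the classical folding, with binomial relations \cite{Dupont,Demonet}. Labardini-Fragoso, with Velasco \cite{LV} and with Mou \cite{LM}, realized by Caldero--Chapoton functions the Chekhov--Shapiro algebras \cite{ChSh} of unpunctured surfaces with orbifold points of order three. Li, Liu, Mou and Pan \cite{LLMP} use coverings to mutate loop-free quivers with $2$-cycles, and prove the Laurent phenomenon for a class of the resulting algebras. Grabowski and Pressland \cite{GP} develop cluster characters in the presence of loops and $2$-cycles. They identify them with cluster variables when loops and $2$-cycles are absent, and give an example that leads to a Chekhov--Shapiro algebra.

Section \ref{sect prelim} fixes notation and recalls cluster characters and orbit mutations. We establish the exchange relations in Section \ref{sect algebra} and the cyclotomic property in Section \ref{sect cyclo}. Section \ref{sect dense} compares the characters of $\C$ and $\C_G$, and Section \ref{sect examples} contains examples.

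\section{Preliminaries}\label{sect prelim}

The ground field is $\CC$, modules are finite dimensional, and $(-)^\vee$ is the linear dual. We write $\Gr_e(M)$ for the variety of submodules of $M$ with dimension vector $e$. For an integer $d$, we write $\Gr_d(M)$ for the variety of submodules of total dimension $d$. Integrals of constructible functions are taken with respect to the Euler characteristic $\chi$. They satisfy Fubini's theorem for constructible maps. If a function is invariant under an algebraic torus, its integral equals its integral over the fixed locus.

\subsection{Quivers with potential and cluster categories}
Quivers are finite and may have loops and $2$-cycles. A potential is a possibly infinite linear combination of cycles of length at least two. It is \emph{finite} if it has finitely many terms. We denote by $J(Q,W)$ the completed Jacobian algebra.

Fix $(Q,W)$ with $J(Q,W)$ finite dimensional. The cluster category $\C=\C(Q,W)$ is a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category. It has a cluster-tilting object $U=\bigoplus_{i\in Q_0}U_i$ with $\End U\cong J(Q,W)$; see \cite{Amiot,KY}. Cluster-tilting objects are always taken basic. Fix also a finite group $G$ of automorphisms of $Q$ preserving $W$. It acts on $\C$ by triangle equivalences, and $gU_i\cong U_{gi}$. An object $M$ is \emph{$G$-stable} if $gM\cong M$ for all $g\in G$.

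\subsection{Cluster characters}
Let $T=\bigoplus_i T_i$ be a cluster-tilting object, and consider the $\End T$-modules $H_TM=\Hom(T,M[1])$. Each object $M$ lies in a triangle $T^1\to T^0\to M\to T^1[1]$ with $T^0,T^1\in\add T$. Its \emph{index} is $\ind_TM=[T^0]-[T^1]$, viewed as an integer vector. By the $2$-Calabi--Yau property, the triangle gives an exact sequence
\begin{equation}\label{eq copres}
0\to H_TM\to\Hom(T^1,T)^\vee\to\Hom(T^0,T)^\vee .
\end{equation}
By \cite{Palu}, the skew-symmetric adjacency matrix $B_T=(b_{ij})$ of the quiver of $\End T$ satisfies
\begin{equation}\label{eq index}
\ind_TM+B_T\,\dimv H_TM=-\ind_TM[1].
\end{equation}
This identity fixes our sign convention for $B_T$. The cluster character is
\[
X^T_M=x^{\ind_TM}\sum_e\chi(\Gr_e(H_TM))\,x^{B_Te}.
\]
This is Palu's character of $M[1]$, so that $X^T_{T_i}=x_i$ and $X^T_{L\oplus M}=X^T_LX^T_M$.

For $\varepsilon\colon L\to M[1]$, let $\mt(\varepsilon)$ be the middle term of a triangle $M\to\mt(\varepsilon)\to L\xrightarrow{\varepsilon}M[1]$. Palu's multiplication formula \cite[Theorem 1.1]{Palu2} states that, for every cluster-tilting object $T$ and all $L,M$,
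\begin{equation}\label{eq mult}
\dim\Hom(L,M[1])\;X^T_LX^T_M=\int_{\PP\Hom(L,M[1])}X^T_{\mt(\varepsilon)}+\int_{\PP\Hom(M,L[1])}X^T_{\mt(\varepsilon)} .
\end{equation}
It requires that $\C$ have constructible cones, which is checked in \cite[Section 2.5]{Palu2} for Amiot's categories. Completing the Ginzburg algebra does not affect this. Indeed, in a minimal $A_\infty$-model of $\C$, the module $\Hom(T,\mt(\varepsilon))$ is the middle cohomology of a three-term complex of fixed finite dimensional spaces. The differentials, the action of $\End T$, and the maps from $\Hom(T,M)$ and to $\Hom(T,L)$ are induced by matrices that depend polynomially on $\varepsilon$.

\subsection{Orbit mutations}\label{sect mutation}
Let $T$ be a $G$-stable cluster-tilting object. Then $G$ permutes the indices of its summands and preserves $B_T$. Let $K$ be an orbit, and write $T=\Tb\oplus T_K$ with $T_K=\bigoplus_{k\in K}T_k$. For $k\in K$, complete a minimal left $\add\Tb$-approximation to a triangle
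\begin{equation}\label{eq triangle}
T_k\to D_k\to T_k^*\to T_k[1].
\end{equation}
By Iyama and Yoshino \cite{IY}, the $T_k^*$ are indecomposable, and $T^*=\Tb\oplus T_K^*$, with $T_K^*=\bigoplus_{k\in K}T_k^*$, is a cluster-tilting object different from $T$. We call it the \emph{orbit mutation} of $T$ at $K$. Since $gT_k^*\cong T_{gk}^*$, it is $G$-stable and the $T_k^*$ form one orbit.

Let $[\Tb]$ be the ideal of morphisms that factor through $\add\Tb$, and put
\[E_{T,K}=\End(T)/[\Tb].\]
The shift functor of the Iyama--Yoshino reduction at $\Tb$ sends $T_k$ to $T_k^*$. Hence $E_{T,K}\cong E_{T^*,K}$.

\begin{Lemma}\label{lem two}
The only $G$-stable cluster-tilting objects having $\Tb$ as a summand are $T$ and $T^*$.
\end{Lemma}

\begin{proof}
Let $\Tb\oplus N$ be such an object. The vector $\ind_TN$ is $G$-invariant, so its coordinates in $K$ have a common value $c$. Let $N'=T_K^{\,c}$ if $c\ge0$, and $N'=(T_K^*)^{-c}$ if $c<0$. By \eqref{eq triangle}, there are $D,D'\in\add\Tb$ such that $N\oplus D$ and $N'\oplus D'$ have the same index. Both are rigid, and a rigid object is determined by its index \cite{DK}. Thus $N\cong N'$. As $N$ is basic and nonzero, $c=\pm1$.
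\end{proof}

\begin{Defn}\label{def Z}
For $k\in K$, let $I_k=(\Hom(T_k,T)/[\Tb])^\vee$ be the indecomposable injective $E_{T,K}$-module at $k$. We set
\[Z_{T,K}(u)=\sum_{d\ge0}\chi(\Gr_d(I_k))\,u^d\in\Z[u].\]
\end{Defn}

This polynomial is monic with constant term $1$. It does not depend on $k$, because $G$ is transitive on $K$.

\section{The cluster algebra of orbits}\label{sect algebra}

In this section, we define $\cala_G$ in general and compute its exchange relations.

\subsection{Definition}
To allow for coefficients, fix a $G$-stable set of \emph{frozen} vertices of $Q$. If it is empty, we speak of \emph{trivial coefficients}. We obtain \emph{principal coefficients} by adding to a given quiver a frozen vertex $i'$ and an arrow $i'\to i$ for each vertex $i$. The potential is kept and remains Jacobi-finite, and the action of $G$ extends.

Let $\calg_G$ be the set of cluster-tilting objects obtained from $U$ by sequences of mutations at non-frozen orbits. Let $y_1,\dots,y_s$ be indeterminates indexed by the orbits in $Q_0$, and let $\pi$ be the homomorphism of Laurent polynomial rings that sends $x_i$ to the variable of the orbit of $i$. For $M\in\C$, put
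\[Y_M=\pi(X^U_M)\in\Q(y_1,\dots,y_s).\]
The character $X^U_{gM}$ is obtained from $X^U_M$ by the substitution $x_i\mapsto x_{gi}$, so $Y_{gM}=Y_M$.

\begin{Defn}
The \emph{cluster} of $T\in\calg_G$ is the family of the $s$ elements $Y_{T_i}$, with one index $i$ taken from each orbit. Its members are \emph{cluster variables}. The \emph{cluster algebra of orbits} $\cala_G$ is the ring generated by all cluster variables. A \emph{cluster monomial} is an element $Y_M$ with $M\in\add T$ for some $T\in\calg_G$.
\end{Defn}

Under the hypotheses of \cite[Section 7.1]{PS}, and with trivial coefficients, this is the algebra defined there. We call two objects \emph{$G$-equivalent} if, up to isomorphism, one is obtained from the other by replacing each indecomposable summand by one of its $G$-translates.

\subsection{Exchange relations}
We first show that characters are compatible with any change of cluster-tilting object. The induction is of the kind used by Caldero and Keller \cite{CK} in finite type.

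\begin{Prop}\label{prop change}
Let $T=T_1\oplus\dots\oplus T_n$ be a cluster-tilting object with $Y_{T_i}\ne0$ for all $i$. Then $Y_M=X^T_M(Y_{T_1},\dots,Y_{T_n})$ for every $M\in\C$.
\end{Prop}

\begin{proof}
Denote the right hand side by $Y'_M$. Both $Y$ and $Y'$ satisfy \eqref{eq mult}. We use induction on $\dim H_TM$. If $H_TM=0$, then $M\in\add T$ and the claim is clear. Otherwise, choose $i$ with $\Hom(T_i,M[1])\neq0$. Nonzero morphisms $\varepsilon\colon T_i\to M[1]$ and $\eta\colon M\to T_i[1]$ give exact sequences
\begin{gather*}
\Hom(T,T_i)\to\Hom(T,M[1])\to\Hom(T,\mt(\varepsilon)[1])\to0,\\
\Hom(T_i[1],T[1])\to\Hom(M,T[1])\to\Hom(\mt(\eta),T[1])\to0,
\end{gather*}
in which the first maps are nonzero. By the $2$-Calabi--Yau property, both $H_T\mt(\varepsilon)$ and $H_T\mt(\eta)$ have smaller dimension than $H_TM$. So the right hand side of \eqref{eq mult}, with $L=T_i$, is the same for $Y$ and for $Y'$. Dividing by $\dim\Hom(T_i,M[1])\,Y_{T_i}\ne0$ gives $Y_M=Y'_M$.
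\end{proof}

For $T\in\calg_G$, an orbit $K$ and $k\in K$, we put $\hat y_{T,K}=\prod_iY_{T_i}^{\,b_{ik}}$, provided the $Y_{T_i}$ are nonzero. The variable of an orbit $L$ occurs in it with exponent $b_{LK}=\sum_{i\in L}b_{ik}$. This number is independent of $k$, and $b_{KK}=0$ by skew-symmetry.

\begin{Theo}\label{thm main}
Suppose that the coefficients are principal or, more generally, that no cluster variable is zero. Let $T\in\calg_G$.
\begin{enumerate}[$(a)$]
\item The cluster of $T$ is algebraically independent. Every $Y_M$ with $M\in\C$, and hence every element of $\cala_G$, is an integer Laurent polynomial in this cluster.
\item For each non-frozen orbit $K$ and $k\in K$, we have
\begin{equation}\label{eq exchange}
Y_{T_k}\,Y_{T_k^*}=Y_{D_k}\;Z_{T,K}(\hat y_{T,K}).
\end{equation}
The right hand side is a polynomial in the variables of the cluster of $T$ other than $Y_{T_k}$.
\item The cluster monomials of pairwise $G$-inequivalent objects are linearly independent. In particular, distinct elements of $\calg_G$ have distinct clusters.
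\end{enumerate}
\end{Theo}

That principal coefficients are a special case is Proposition \ref{prop nonzero}(a) below.

\begin{proof}
(a) The Laurent property is Proposition \ref{prop change}. Applied to the $U_i$, it shows that the $s$ members of the cluster generate the field $\Q(y_1,\dots,y_s)$. They are therefore algebraically independent.

(b) Apply \eqref{eq copres} to the triangle \eqref{eq triangle}. As $T_k\to D_k$ is a left approximation, we get $H_TT_k^*=I_k$. Therefore
\[
X^T_{T_k^*}=x_k^{-1}x^{[D_k]}\sum_e\chi(\Gr_e(I_k))\,x^{B_Te}.
\]
Every $e$ that occurs is supported on $K$. So the substitution $x_i\mapsto Y_{T_i}$ sends $x^{B_Te}$ to $\hat y_{T,K}^{\,|e|}$, where $|e|=\sum_ie_i$. Now \eqref{eq exchange} follows from Proposition \ref{prop change}.

The right hand side does not involve $Y_{T_k}$, since $b_{KK}=0$. By Lemma \ref{lem two}, mutating $T^*$ at $K$ gives back $T$. Hence there is a triangle $T_k^*\to D_k'\to T_{k'}\to T_k^*[1]$ with $D'_k\in\add\Tb$ and $k'\in K$. For $M=T_k^*$, equation \eqref{eq index} becomes
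\[[D_k]-[T_k]+B_T\,\dimv I_k=[D_k']-[T_{k'}].\]
Thus $Y_{D_k}\hat y_{T,K}^{\,d}$ equals $Y_{D_k}$ for $d=0$ and $Y_{D'_k}$ for $d=\dim I_k$. Its exponents are affine functions of $d$, so they are non-negative for all $d$ in between.

(c) We adapt the method of proper Laurent monomials of \cite{CL,CKLP}. Let $M\in\add T'$ with $T'\in\calg_G$, and suppose that $M\notin\add T$. We claim that every monomial in the expansion of $Y_M$ in the cluster of $T$ has a negative exponent.

Let $N\ne0$ be a submodule of $H_TM$ with dimension vector $e$, viewed as a subfunctor of $\Hom(-,M[1])$ on $\add T$. For $g\in G$, take a triangle $T^1\xrightarrow{f}T^0\to gM\to T^1[1]$ with $T^0,T^1\in\add T$. Since $T'$ is $G$-stable, $\Hom(gM,M[1])=0$. So $N(f)\colon N(T^0)\to N(T^1)$ is injective. By \eqref{eq copres}, its cokernel is dual to $\Hom(N,H_T\,gM)$. For the standard scalar product, we obtain
\[(\ind_TgM,\,e)=\dim N(T^0)-\dim N(T^1)=-\dim\Hom(N,H_T\,gM).\]
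This is at most $0$, and is negative for $g=1$. With $\bar e=\sum_{g\in G}ge$, it follows that $(\ind_TM,\bar e)<0$. Also $(B_Te,\bar e)=(B_T\bar e,\bar e)/|G|=0$. Hence both $\ind_TM$ and $\ind_TM+B_Te$ pair negatively with $\bar e$. As $\bar e$ is non-negative and constant on orbits, each of these two vectors has a negative coordinate sum over some orbit. Since $H_TM\neq0$, this covers all terms of $X^T_M$, and the claim follows.

Now take a linear relation among cluster monomials $Y_{M_j}$ of pairwise $G$-inequivalent objects. Expand it in the cluster of some $T$ with $M_1\in\add T$. The $M_j$ in $\add T$ give distinct monomials with non-negative exponents, and by the claim the other $M_j$ give no such monomial. So the coefficient of $Y_{M_1}$ is zero.
\end{proof}

\subsection{Coefficients}
We now examine the hypothesis of Theorem \ref{thm main}.

\begin{Prop}\label{prop nonzero}
No cluster variable is zero in each of the following cases.
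\begin{enumerate}[$(a)$]
\item The coefficients are principal.
\item The potential is non-degenerate, and every $T\in\calg_G$ can be reached from $U$ by ordinary mutations.
\item We have $Z_{T,K}(1)\ne0$ for every $T\in\calg_G$ and every non-frozen orbit $K$ such that $b_{LK}=0$ for all $L$.
\end{enumerate}
Condition $(c)$ is also necessary.
\end{Prop}

\begin{proof}
Let $M$ be an indecomposable summand of an element of $\calg_G$.

(a) The module $H_UM$ vanishes at the frozen vertices. For the dimension vector $e$ of a submodule, the frozen variable attached to an orbit $L$ has exponent $\pm\sum_{i\in L}e_i$ in $\pi(x^{B_Ue})$. So the term $e=0$ of $Y_M$ cannot cancel.

(b) By \cite{Palu}, $X^U_M$ is a cluster variable of the cluster algebra of $Q$. It has a subtraction-free rational expression, so its value at $(1,\dots,1)$ is positive.

(c) The proofs of parts (a) and (b) of Theorem \ref{thm main} only use that the variables of $T$ itself are nonzero. Assume this. If some $b_{LK}\ne0$, then $\hat y_{T,K}$ is transcendental and $Y_{T_k^*}\neq0$ by \eqref{eq exchange}. Otherwise $\hat y_{T,K}=1$, and $Y_{T_k^*}\ne0$ if and only if $Z_{T,K}(1)\ne0$. Induction on the number of mutations gives sufficiency, and the same computation gives necessity.
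\end{proof}

\section{The exchange polynomials}\label{sect cyclo}

The goal of this section is the following theorem, which involves no hypothesis on coefficients or on reachability.

\begin{Theo}\label{thm cyclo}
For every $G$-stable cluster-tilting object $T$ and every orbit $K$, the polynomial $Z_{T,K}$ is a product of cyclotomic polynomials.
\end{Theo}

We derive it from a statement about Jacobian algebras.

\begin{Theo}\label{thm jac}
Let $J=J(Q,W)$ be finite dimensional, with $W$ finite, and let $P_1,\dots,P_n$ be the indecomposable projective $J$-modules. Suppose that the polynomial
\[Z(u)=\int_{R\subseteq P_i}u^{\dim P_i/R}\]
does not depend on $i$. Then all roots of $Z$ are roots of unity.
\end{Theo}

\subsection{Reduction to Jacobian algebras}
A finite potential $W$ defines a function $\tr W$ on each space $\Rep_d(Q)$ of representations. Its critical points are the representations that satisfy the Jacobian relations. The nilpotent ones among them are the $J(Q,W)$-modules. The opposite of a Jacobian algebra is Jacobian, so the choice between left and right modules plays no role below. The second half of the next proof uses the familiar description of deformations by an Ext-quiver, compare \cite{Toda}.

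\begin{Prop}\label{prop jacobian}
The algebra $E_{T,K}$ is the Jacobian algebra of a quiver with a finite potential.
\end{Prop}

\begin{proof}
Put $J=\End U$. We first realize $\mmod E_{T,K}$ inside $\mmod J$. The functor $\Hom(U,-)$ induces an equivalence $\C/[U[1]]\to\mmod J$, under which $\Tb$ corresponds to a $\tau$-rigid pair \cite{AIR}. Take a triangle $U\to V\to D\to U[1]$ whose last map is a minimal right $\add\Tb$-approximation. The Bongartz completion of the pair corresponds to the cluster-tilting object $T^+$ with $\add T^+=\add(\Tb\oplus V)$, see \cite[Section 4]{Jasso}. By $\tau$-tilting reduction (\cite{Jasso}, \cite[Theorem 4.12]{DIRRT}), there is a full subcategory $\mathcal W\subseteq\mmod J$, closed under kernels, cokernels and extensions, such that
\[\mathcal W\simeq\mmod\big(\End(T^+)/[\Tb\oplus U[1]]\big).\]
Every morphism $T^+\to U[1]$ factors through $D$, because $\Hom(T^+,V[1])=0$. So this algebra is $\End(T^+)/[\Tb]$. The object $T^+$ is $G$-stable, hence it is $T$ or $T^*$ by Lemma \ref{lem two}. In both cases $\mathcal W\simeq\mmod E_{T,K}$.

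Next, we may present $J$ by a finite potential $W$. Indeed, let $\mathfrak m$ be the arrow ideal, and suppose that the closed Jacobian ideal $\mathfrak a$ contains $\mathfrak m^c$. Deleting the terms of length greater than $c+1$ gives a closed Jacobian ideal $\mathfrak a'$ with $\mathfrak a=\mathfrak a'+\mathfrak m^{c+1}$. Iterating the inclusion $\mathfrak m^c\subseteq\mathfrak a'+\mathfrak m^{c+1}$ shows that $\mathfrak m^c\subseteq\mathfrak a'$, so $\mathfrak a'=\mathfrak a$.

Let $S_1,\dots,S_n$ be the simple objects of $\mathcal W$, viewed as representations of $Q$. Let $\mathcal S$ be the category of all representations of $Q$ filtered by the $S_a$. Then $\mathcal W=\mathcal S\cap\mmod J$. For each pair $a,b$, choose elements
\[\beta=(\beta_\alpha)\in\bigoplus_{\alpha\colon i\to j}\Hom_\CC(S_a(i),S_b(j))\]
that represent a basis of $\Ext^1_Q(S_a,S_b)$, and take them as the arrows $a\to b$ of a quiver $Q'$. For a representation $N$ of $Q'$, let $\Phi N=\bigoplus_aS_a\otimes N(a)$, with an arrow $\alpha$ of $Q$ acting by
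\[\sum_aS_a(\alpha)\otimes1+\sum_\beta\beta_\alpha\otimes N(\beta).\]
The functor $\Phi$ is exact, and it is bijective on $\Hom$ and $\Ext^1$ between the vertex simples. Path algebras are hereditary, so induction on the length shows that $\Phi$ is an equivalence from the nilpotent representations of $Q'$ onto $\mathcal S$.

Expanding the trace gives $\tr W(\Phi N)=\tr W'(N)$ for a finite linear combination $W'$ of cycles of $Q'$. There are no terms of length zero, since the $S_a$ are nilpotent. By the choice of the $\beta$, the affine map $\Phi$ on $\Rep_d(Q')$ is transverse, at $N=0$, to the orbit of $\Phi N$ under base change. This condition on $N$ is open and invariant under base change, so it holds for all nilpotent $N$. Since $\tr W$ is constant on orbits, a nilpotent $N$ is critical for $\tr W'$ if and only if $\Phi N$ is critical for $\tr W$, that is, if and only if $\Phi N\in\mathcal W$. In particular the vertex simples are critical, so $W'$ has no terms of length one. We conclude that $\mmod J(Q',W')\simeq\mathcal W\simeq\mmod E_{T,K}$. Both algebras are basic and complete, so they are isomorphic.
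\end{proof}

Duality identifies submodules of injectives with quotients of projectives over the opposite algebra, and $Z_{T,K}$ is monic. So Theorem \ref{thm cyclo} follows from Proposition \ref{prop jacobian} and Theorem \ref{thm jac}. For the rest of this section, $Q$, $W$, $J$ and $Z$ are as in Theorem \ref{thm jac}, and modules are left modules.

\subsection{Traces of monodromy}
For a regular function $f$ on a smooth variety, let $\phi_f$ be the complex of vanishing cycles on $f^{-1}(0)$, with rational coefficients. We normalize it so that its stalk at a point is the cohomology of a small ball relative to the Milnor fiber. Let $h$ be the monodromy, and let $\str$ denote the alternating sum of the traces on a graded vector space. For a nilpotent representation $M\in\Rep_d(Q)$ and an integer $\nu\ge1$, put
\[\lambda_\nu(M)=\str\big(h^\nu\mid(\phi_{\tr W})_M\big).\]
This function is constructible, depends only on the isomorphism class of $M$, and vanishes unless $M$ is a $J$-module.

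\begin{Lemma}\label{lem lambda}
\begin{enumerate}[$(a)$]
\item We have $\lambda_\nu(M\oplus M')=\lambda_\nu(M)\lambda_\nu(M')$.
\item There is an even integer $\nu_0>0$ such that $\lambda_\nu(M)=1$ for all $\nu\equiv1\pmod{\nu_0}$ and all $J$-modules $M$ with $\dim M\le\dim J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We argue as Joyce and Song \cite{JS} do for the Behrend function. The circle acts on the space of representations by conjugation with $(1_M,z1_{M'})$. It fixes $M\oplus M'$ and preserves $\tr W$, so the monodromy of the Milnor fibration can be chosen equivariant. The Lefschetz number of a map that commutes with a circle action equals that of its restriction to the fixed set, by the Gysin sequence of the pair formed by the space and the fixed set. Here the fixed locus is the product of the representation spaces of $M$ and $M'$. On it, $\tr W$ is the sum of the two trace functions. The Thom--Sebastiani theorem \cite{Massey}, which is compatible with monodromy, gives the formula.

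(b) By A'Campo's theorem \cite{AC}, the Lefschetz number of the monodromy on the Milnor fiber is zero at every critical point, isolated or not. Hence $\lambda_1=1$ on $J$-modules. The eigenvalues of $h$ are roots of unity by the monodromy theorem. By constructibility, only finitely many of them occur in dimension at most $\dim J$. Take for $\nu_0$ an even common multiple of their orders.
\end{proof}

We now recall the integrality theorem. Let $\widetilde Q$ be a symmetric quiver, that is, one with as many arrows $i\to j$ as $j\to i$ for all $i,j$. Let $\langle-,-\rangle$ be its Euler form, and let $W$ be a finite potential on it. The quotients of the module $\CC\widetilde Q$ with dimension vector $d$ form a smooth variety $\mathcal H_d$, on which $\tr W$ is a regular function. The nilpotent quotients form a projective subvariety $\mathcal N_d$. Put $V_d=H^*(\mathcal N_d,\phi_{\tr W})$. Let $\LL^{1/2}$ be the vanishing cohomology of the function $z^2$. It is one dimensional, lies in degree one, and $h$ acts on it by $-1$.

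\begin{Theo}[Meinhardt--Reineke \cite{MR}, Davison--Meinhardt {\cite[Section 4]{DM}}]\label{thm DM}
There are finite dimensional graded $\Q$-vector spaces $\mathrm{BPS}_d$, each with a quasi-unipotent automorphism $h$, such that
\[
\bigoplus_dV_d\otimes\LL^{\langle d,d\rangle/2}\;\cong\;\mathrm{Sym}\Big(\bigoplus_{d\ne0}\mathrm{BPS}_d\otimes\LL^{1/2}\otimes H^*(\PP^{|d|-1})\Big).
\]
Here $\mathrm{Sym}$ is the free supercommutative algebra, and $h$ acts trivially on $H^*(\PP^{|d|-1})$. The isomorphism respects dimension vectors, cohomological degrees and the semisimple part of $h$.
\end{Theo}

In \cite{DM}, this is a statement about monodromic mixed Hodge modules on the moduli space of semisimple representations. We have chosen the framing vector $(1,\dots,1)$, taken stalks at the origin and forgotten the Hodge structures. Davison \cite{Davison} has applied this theory to the dimensions of finite dimensional Jacobian algebras.

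Let $\tau_m(j)$ be the supertrace of $h^j$ on $\bigoplus_{|d|=m}\mathrm{BPS}_d\otimes\LL^{1/2}$. It is a rational number and an algebraic integer, so $\tau_m(j)\in\Z$. For odd $\nu$, the supertrace of $h^\nu$ on $\LL^{1/2}$ is $1$, and Theorem \ref{thm DM} gives
\begin{equation}\label{eq DM}
\sum_d\str(h^\nu\mid V_d)\,u^{|d|}=\exp\Big(\sum_{m,l\ge1}m\,\tau_m(\nu l)\,\frac{u^{ml}}{l}\Big).
\end{equation}

\subsection{A congruence}
The quiver $Q$ need not be symmetric, so we enlarge it. Add a reverse arrow for each arrow of $Q$. Then add loops until the same number $r\ge1$ of new arrows starts at every vertex. The resulting quiver $\widetilde Q$ is symmetric, and we keep the potential $W$. We write $[t^N]f$ for the coefficient of $t^N$ in $f$. The link between integrality, functional equations and congruences that appears below goes back to \cite{Reineke,KS}.

\begin{Lemma}\label{lem branching}
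Let $\widetilde Z\in\Z[[u]]$ be the solution of $\widetilde Z=Z(u\widetilde Z^r)$. If $\nu\equiv1\pmod{\nu_0}$, then the left hand side of \eqref{eq DM} is $\widetilde Z^n$.
\end{Lemma}

\begin{proof}
The variety $\mathcal H_d$ is a free quotient of an open subset of the product of $\Rep_d(Q)$ with an affine space, and $\tr W$ is pulled back from $\Rep_d(Q)$. Vanishing cycles commute with smooth pull-back. Splitting $\phi_{\tr W}$ according to the eigenvalues of $h$, and computing Euler characteristics stalk by stalk, we get
\[\str(h^\nu\mid V_d)=\int_{M\in\mathcal N_d}\lambda_\nu(M|_Q).\]

Let $\CC^*$ scale the new arrows. The integrand is invariant. The fixed points are the quotients $M=\bigoplus_{j\ge0}M_j$ that are graded by the number of new arrows. Such a point has weight $\prod_j\lambda_\nu(M_j)$, and it can contribute only if all $M_j$ are $J$-modules. The fixed points with this property are obtained by choosing a quotient $M_0$ of $J=P_1\oplus\dots\oplus P_n$, and then successively a quotient $M_{j+1}$ of
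\[\bigoplus_{\text{new arrows }a\to b}P_b\otimes M_j(a),\]
with $M_j=0$ for large $j$. The displayed module is a direct sum of $r\dim M_j$ indecomposable projectives.

Let $P$ be any direct sum of $c$ indecomposable projectives. The torus that scales the summands, together with Lemma \ref{lem lambda}, shows that
\[\int_{R\subseteq P}\lambda_\nu(P/R)\,t^{\dim P/R}=Z(t)^c.\]
By Fubini's theorem, the series we want is $\Sigma_n$, where
\[
\Sigma_c=\sum_{m_0,m_1,\dots}u^{m_0+m_1+\cdots}\;[t^{m_0}]Z^c\;\prod_{j\ge0}[t^{m_{j+1}}]Z^{rm_j}
\]
and the sum runs over the eventually zero sequences of non-negative integers. These series are determined by $\Sigma_0=1$ and $\Sigma_c=\sum_mu^m([t^m]Z^c)\,\Sigma_{rm}$. The powers $\widetilde Z^c$ satisfy the same equations, so $\Sigma_n=\widetilde Z^n$.
\end{proof}

\begin{Prop}\label{prop congruence}
Let $f=Z^r$ and $c_N=[t^N]f^N$. There are infinitely many primes $p$ such that
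\begin{equation}\label{eq congruence}
c_{pN}-c_N\in(pN)^2\,\Z_p\qquad\text{for all }N\ge1 .
\end{equation}
\end{Prop}

\begin{proof}
The series $v=u\widetilde Z^r$ satisfies $v=uf(v)$ and $\widetilde Z^r=f(v)$. By Lagrange inversion,
\[N\,[u^N]\log f(v)=[t^{N-1}]f'f^{N-1}=c_N.\]
Taking logarithms in \eqref{eq DM} and using Lemma \ref{lem branching}, we obtain
\[
\frac nr\,c_N=\sum_{m\mid N}m^2\,\tau_m(\nu N/m)\qquad\text{whenever }\nu\equiv1\pmod{\nu_0}.
\]
By Dirichlet's theorem, there are infinitely many primes $p\equiv1\pmod{\nu_0}$ that do not divide $n$. For such a prime, use the formula with $\nu=1$ for $c_{pN}$ and with $\nu=p$ for $c_N$. This gives
\[
\frac nr\,(c_{pN}-c_N)=\sum_{m\mid pN,\ m\nmid N}m^2\,\tau_m(pN/m).
\]
Every $m$ in this sum has the same $p$-adic valuation as $pN$.
\end{proof}

\subsection{Roots of unity}
The next lemma, applied to $f=Z^r$, completes the proof of Theorem \ref{thm jac}. Its two steps are versions of the framing theorem of Schwarz, Vologodsky and Walcher \cite{SVW} and of M\"uller's theorem on rational $2$-functions \cite{Muller}. We give a proof because we have the congruences only for some primes.

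\begin{Lemma}
Let $f\in1+t\Z[t]$ and $c_N=[t^N]f^N$. If \eqref{eq congruence} holds for infinitely many primes, then all roots of $f$ are roots of unity.
\end{Lemma}

\begin{proof}
Write $f=\prod_\alpha(1-\alpha t)^{\mu_\alpha}$ with distinct nonzero $\alpha$, and put $s_N=\sum_\alpha\mu_\alpha\alpha^N$. Choose an odd prime $p$ satisfying \eqref{eq congruence}, and embed the $\alpha$ in a finite extension of $\Q_p$. We take $p$ so large that the $\alpha$ are units with distinct residues.

We first show that $s_{pN}-s_N\in(pN)^2\Z_p$. Since $f(t)^p\equiv f(t^p)\pmod p$, the series
\[\delta=\sum_j\delta_jt^j=\frac1p\log\frac{f(t)^p}{f(t^p)}\]
lies in $t\Z_p[[t]]$. Moreover $\delta_{pN}=(s_N-s_{pN})/(pN)$. As $p$ is odd,
\[f(t)^{pN}=f(t^p)^N\exp(pN\delta)\equiv f(t^p)^N(1+pN\delta)\pmod{(pN)^2}.\]
Comparing the coefficients of $t^{pN}$ and using \eqref{eq congruence}, we find
\[\sum_{j=1}^N\delta_{pj}\,[t^{N-j}]f^N\in pN\,\Z_p.\]
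Assume by induction that $\delta_{pj}\in pj\Z_p$ for $j<N$. Differentiating $f^N$ shows that $N$ divides $(N-j)[t^{N-j}]f^N$, hence also $j[t^{N-j}]f^N$. So the terms with $j<N$ lie in $pN\Z_p$. Therefore $\delta_{pN}\in pN\Z_p$, as required.

Now let $q$ be the size of the residue field. Write $\alpha=\omega_\alpha\rho_\alpha$, where $\omega_\alpha^{q-1}=1$ and $\rho_\alpha$ has residue $1$. Fix $m\ge1$. As $e\to\infty$, the numbers $s_{mq^e}=\sum\mu_\alpha\omega_\alpha^m\rho_\alpha^{mq^e}$ converge $p$-adically to $\sum\mu_\alpha\omega_\alpha^m$. By the first step, they differ from their limit by an element of $q^{2e}\Z_p$. Hence
\[
0=\lim_{e\to\infty}\sum_\alpha\mu_\alpha\omega_\alpha^m\,\frac{\rho_\alpha^{mq^e}-1}{q^e}=m\sum_\alpha\mu_\alpha\omega_\alpha^m\log\rho_\alpha .
\]
This holds for all $m\ge1$, and the $\omega_\alpha$ are distinct. By the Vandermonde determinant, $\log\rho_\alpha=0$ for all $\alpha$. Thus $\rho_\alpha$ is a root of unity, and so is $\alpha$.
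\end{proof}

\begin{Remark}
A product of cyclotomic polynomials with constant term $1$ is palindromic, and we have seen that $E_{T^*,K}\cong E_{T,K}$. Thus $Z_{T,K}$ is palindromic and is unchanged by the mutation at $K$, like the reciprocal exchange polynomials of \cite{ChSh}. In contrast with \cite{ChSh}, the extreme terms $Y_{D_k}$ and $Y_{D'_k}$ of \eqref{eq exchange} may have a common factor, as already observed for surfaces in \cite{PS}.
\end{Remark}

\section{Relationship between the cluster characters}\label{sect dense}

In this section, $G$ acts freely on $Q_0$. Let $(Q_G,W_G)$ be the orbit quiver with potential of \cite{PS}, let $\C_G$ be its cluster category with initial cluster-tilting object $U_G$, and let $F\colon\C\to\C_G$ be the precovering. The algebra $J=J(Q,W)$ is a Galois covering of $J_G=J(Q_G,W_G)$. The push-down functor $F_\lambda\colon\mmod J\to\mmod J_G$ is exact and preserves total dimension. It satisfies $H_{U_G}F\cong F_\lambda H_U$ and
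\begin{equation}\label{eq hom}
\Hom(F_\lambda N,F_\lambda M)\cong\bigoplus_{g\in G}\Hom(gN,M).
\end{equation}
The functors $H_U$ and $H_{U_G}$ induce equivalences $\C/[U]\simeq\mmod J$ and $\C_G/[U_G]\simeq\mmod J_G$. The adjoint of $F$ sends $FM$ to $\bigoplus_ggM$, so $FM$ has a nonzero summand in $\add U_G$ only if $M$ has one in $\add U$. It follows that $F$ is dense if and only if $F_\lambda$ is dense.

For a dimension vector $e$ of $Q$, let $F(e)$ be the vector of its sums over the orbits. A \emph{push-down} is a module isomorphic to some $F_\lambda N$.

\begin{Theo}\label{thm dense}
If $F$ is dense, then for every $J$-module $M$ and every dimension vector $e'$ of $Q_G$,
\begin{equation}\label{eq chi}
\chi(\Gr_{e'}(F_\lambda M))=\sum_{F(e)=e'}\chi(\Gr_e(M)).
\end{equation}
In this case $Y_N=X^{U_G}_{FN}$ for all $N\in\C$. Conversely, if $G$ is abelian and \eqref{eq chi} always holds, then $F$ is dense.
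\end{Theo}

The idea is to recover the Euler characteristics from the dimensions of Hom spaces. We will integrate over isomorphism classes of modules of a given dimension. This is legitimate by Rosenlicht's theorem: a module variety is a finite disjoint union of invariant locally closed subsets that have geometric quotients. Thus the isomorphism classes form a constructible set, and each Grassmannian maps to it constructibly.

For modules $\mathbf N=(N_1,\dots,N_r)$, with $r\ge1$, and $M$ over the same algebra, let $c(\mathbf N,M)$ be the Euler characteristic of
\[\Big\{([f_1],\dots,[f_r])\in\prod_i\PP\Hom(N_i,M)\ \Big|\ \sum_i\operatorname{im}f_i=M\Big\}.\]
Sorting all tuples by the sum of their images gives
\[\prod_i\dim\Hom(N_i,M)=\int_{N\subseteq M}c(\mathbf N,N).\]
For $J$-modules, let $\tilde c(\mathbf N,M)$ be the sum of the numbers $c((g_1N_1,\dots,g_rN_r),M)$ over $(g_1,\dots,g_r)\in G^r$. Then \eqref{eq hom} implies
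\begin{equation}\label{eq star}
\int_{L\subseteq F_\lambda M}c(F_\lambda\mathbf N,L)=\int_{N\subseteq M}\tilde c(\mathbf N,N).
\end{equation}

\begin{Lemma}\label{lem dense}
Suppose that every $J_G$-module of dimension less than $d$ is a push-down.
\begin{enumerate}[$(a)$]
\item If $\dim M\le d$, then $\tilde c(\mathbf N,M)=c(F_\lambda\mathbf N,F_\lambda M)$ for all $\mathbf N$.
\item If $L$ is a push-down with $\dim L\le d$, then for every $J$-module $M$,
\[\chi\{L'\subseteq F_\lambda M\mid L'\cong L\}=\chi\{N\subseteq M\mid F_\lambda N\cong L\}.\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. By induction, both statements hold in dimension less than $d$, where (b) applies to all modules $L$. By Fubini's theorem, the submodules of dimension less than $d$ therefore contribute equally to the two sides of \eqref{eq star}, for every $M$ and $\mathbf N$. If $\dim M=d$, what remains of \eqref{eq star} is (a).

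Let $L$ be a push-down of dimension $d$. Each indecomposable summand of $L$ is $L$ itself or has smaller dimension. So $L\cong\bigoplus_{i=1}^rF_\lambda N_i$ with all $F_\lambda N_i$ indecomposable. Apply \eqref{eq star} to this tuple $\mathbf N$. Submodules of dimension greater than $d$ contribute nothing. If $\dim L'=d$, then $c(F_\lambda\mathbf N,L')=0$ unless $L'\cong L$, and
\[c(F_\lambda\mathbf N,L)=\chi\big(\Aut(L)/(\CC^*)^r\big)=\prod_jm_j!\ne0,\]
where the $m_j$ are the multiplicities of the indecomposable summands of $L$. Using (a) on the right hand side, we see that the part of \eqref{eq star} in dimension $d$ is the equation in (b) multiplied by $\prod_jm_j!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dense}]
Suppose that $F$ is dense. Integrating Lemma \ref{lem dense}(b) over the classes of dimension vector $e'$ gives \eqref{eq chi}. The functor $F$ is exact and sends $\add U$ to $\add U_G$, so $\ind_{U_G}FN=F(\ind_UN)$. By \eqref{eq index}, we then have $B_{U_G}F(e)=F(B_Ue)$ for all $e$. Together with \eqref{eq chi}, this gives $Y_N=X^{U_G}_{FN}$.

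Now suppose that $G$ is abelian and that $F$ is not dense. Let $L$ be a module of minimal dimension $d$ that is not a push-down, and let $M$ be its pull-up to $J$. The covering gives a $G$-grading of $J_G$, so each character $\sigma$ of $G$ defines an automorphism of $J_G$. Decomposing the regular representation of $G$, we get $F_\lambda M\cong\bigoplus_\sigma L_\sigma$, where $L_\sigma$ is the twist of $L$ by $\sigma$. Twisting does not change the isomorphism class of a push-down, so no $L_\sigma$ is a push-down.

By Lemma \ref{lem dense}(b), the difference $\chi(\Gr_d(F_\lambda M))-\chi(\Gr_d(M))$ is the Euler characteristic of the set of $d$-dimensional submodules of $F_\lambda M$ that are not push-downs. These submodules are indecomposable, by minimality of $d$. So the only ones fixed by the torus that scales the summands are the $L_\sigma$ themselves. The difference is therefore $|G|$, and \eqref{eq chi} fails.
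\end{proof}

By \cite[Proposition 7.14]{PS}, the first part of the theorem applies in particular whenever $\C$ is of finite type.

\section{Examples}\label{sect examples}

We compute $Z=Z_{U,K}$ in several cases. The algebra $E_{U,K}$ is the Jacobian algebra of the restriction of $(Q,W)$ to $K$. We write $[m]_u=1+u+\dots+u^{m-1}$.

\begin{Exam}
If there are no arrows between vertices of $K$, then $Z=1+u$ and \eqref{eq exchange} is a binomial relation. Suppose that the restriction to $K$ is a disjoint union of oriented $m$-cycles, with their sum as potential. Then $I_k$ is uniserial of length $m-1$, and $Z=[m]_u$. This accounts for two of the polynomials in \cite[Definition 6.1]{PS}. The first is $\alpha^2+\alpha\beta+\beta^2$, where $m=3$ and $\hat y=\beta/\alpha$. The second is $m\alpha\bar\alpha$, where $\hat y=1$.
\end{Exam}

\begin{Exam}\label{ex closed}
Take a closed triangulated surface on which $G$ acts freely and transitively on the arcs, with the potential used in \cite{PS}. All punctures have the same valence $n=2m\ge4$, and
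\[J_G=\CC\langle\langle a,b\rangle\rangle\big/\big(a^2+b(ab)^{m-1},\ b^2+a(ba)^{m-1}\big).\]
Let $p_j$ and $q_j$ be the alternating words of length $j$ that end in $a$ and in $b$, respectively. By \cite{Ladkani}, the algebra $J$ is symmetric, and $J_G$ has a basis consisting of $1$, the $p_j$ and $q_j$ with $1\le j<n$, and a generator of the socle. Words of length at least three that contain a square vanish. The submodules of $I_k$ correspond to the $G$-graded left ideals of $J_G$.

Let $R$ be the radical of $J_G$ modulo the socle. Consider a submodule of $R$ that is not contained in the span of the $p_j,q_j$ with $j\ge2$. Up to exchanging $a$ and $b$, it contains an element $v=a+wb$. Then it contains $(ab)^{m-1}v=p_{n-1}$. It also contains $av$, which is $-q_{n-1}$ plus a combination of $q_j$ with $j$ even, and hence it contains $q_{n-1}$.

It follows that scaling all $p_j$ by a common factor permutes the graded submodules of $R$. A fixed point is spanned by the last $i$ of the $p$'s and the last $j$ of the $q$'s, where $0\le i,j<n$ and $(i,j)\ne(n-1,0),(0,n-1)$. Adding the two trivial ideals, we obtain
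\[Z=1+u\big([n]_u^2-2u^{n-1}\big)+u^{2n}=[n]_u^2\,(1-u+u^2).\]
With trivial coefficients, the exchange relation is $yy^*=Z(1)=(2m)^2$. The number of punctures played no role. Thus \cite[Theorem 7.6]{PS} also holds for the once-punctured surfaces excluded there.
\end{Exam}

\begin{Exam}
Let $n\ge4$ be even. Let $Q$ have vertex set $G=\Z/2n\Z$ and arrows $a\colon i\to i-2$ and $b\colon i\to i+1$. Let $W$ be the sum of the $2n$ cycles $ab^2$ and the two cycles $a^n$. Then
\[J_G=\CC\langle\langle a,b\rangle\rangle/(ab+ba,\ b^2+a^{n-1}),\]
with basis $a^i$ for $0\le i<2n-2$ and $a^ib$ for $0\le i<n-1$. The basis elements have distinct degrees for $\deg a=2$ and $\deg b=n-1$, so it suffices to count the monomial quotients. These are spanned by the $a^i$ with $i<s$ and the $a^ib$ with $i<t$, where $0\le t<n$ and $0\le s-t<n$. Hence $Z=[n]_u\,[n]_{u^2}$, which differs from all the polynomials above.
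\end{Exam}

\begin{Exam}
When $F$ is not dense, $Z$ can depend on the covering and not only on $(Q_G,W_G)$. Take the algebra $J_G$ of Example \ref{ex closed} with $m=2$. There the coefficient of $u^3$ in $Z$ is $3$. Now grade the same algebra by $\Z/2\Z$, with $a+b$ even and $a-b$ odd. The potential is even, so this defines a double covering by a quiver with potential. The left ideals of codimension $3$ contain the cube of the radical. Modulo this cube, they are the square of the radical and the ideals generated by $a+\lambda ab$ or by $b+\lambda ba$, with $\lambda\in\CC$. Only the first is stable under exchanging $a$ and $b$. So for the double covering, the coefficient of $u^3$ is $1$.
\end{Exam}

\end{document}
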